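# A SHORT PROOF OF THE CHEN–SHAO BOUNDS UNDER LOCAL DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Chen and Shao obtained uniform and nonuniform Berry–Esseen bounds for sums of locally dependent random variables with moments of order $2<p\le3$. We give a short proof of both, under one condition implied by each of their two hypotheses, and lower the constant in the uniform bound from 75 to 20. The sum is perturbed by a small Laplace variable, and a single inequality for the resulting density replaces their three concentration arguments.

**1. Introduction.** For independent summands, the Berry–Esseen theorem and its nonuniform refinement by Nagaev (1965) and Bikelis (1966) were first proved with characteristic functions. When each summand may depend on a few others, the method of Stein (1972) is better suited to the problem. Its chief obstacle is a jump in the derivative of the solution to the Stein equation. To control the jump, one bounds the probability that the sum falls in a short interval. Such concentration inequalities go back to Stein; see Ho and Chen (1978).

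Chen and Shao (2004), cited below as CS, carried out this program for unbounded, locally dependent variables. Their main results are a uniform bound and a nonuniform bound (Theorems 2.4 and 2.5 of CS), both linear in the sum of the $p$th absolute moments. The first extends a theorem of Shergin (1979) on $m$-dependence. The proofs rest on three concentration inequalities. The nonuniform one is the hardest: it carries a cubic weight and needs two fourth-moment expansions and additional layers of neighborhoods.

Recent work has improved the uniform theory. Cai, Shao and Zhang (2026) use smaller neighborhoods, at the price of fourth moments. Janisch (2026) gives a short inductive proof for dependency graphs, with constant 250,000 and optimal dependence on the degree, which we do not recover. Neither result contains the two theorems of CS, and we know of no other proof of the nonuniform one.

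This paper proves both theorems in full, together with the general bound in Theorem 2.1 of CS. We add an independent Laplace variable to the sum. Its density $k$ satisfies $|k'|=k/\alpha$, so one application of the Stein identity bounds the density of the perturbed sum by a fraction of its nearby values plus explicit errors. This pointwise inequality yields all three concentration inequalities. The only other tool is a second-order expansion, which we use three times: for the $p$th moment, for an exponential moment, and for the Stein equation. The fourth-moment expansions and the extra neighborhoods are not needed.

Several ingredients are borrowed. From CS we take the kernel $\hat K$, conditioning on a neighborhood, the absorption of a supremum into the left side of an inequality, and truncation at a level of order $1/\kappa$; see also Chen and Shao (2001). The expansion is of the type used by Barbour, Karoński and Ruciński (1989). Exponentially weighted concentration inequalities for truncated independent variables appear in Chen, Goldstein and Shao (2011, Chapter 8). Differential inequalities for exponential moments were derived from Stein identities by Raič (2007) and Chen, Fang and Shao (2013). Janisch (2026) averages the Stein solution over uniform shifts and uses the bounded variation of its derivative, much as we do in Section 4. The only results we quote without proof are the classical properties of that solution.

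Section 2 states the results and derives those of CS from them. Section 3 contains the concentration inequalities. We prove the uniform bounds in Section 4 and the nonuniform bound in Section 5.

**2. Main results.** Let $\mathcal J$ be a finite set and let $X_i$, $i\in\mathcal J$, be centered and square integrable. Suppose that $W=\sum_iX_i$ has variance one, and denote its distribution function by $F$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, $X_A$ for $\{X_i,i\in A\}$, and $\|\cdot\|_q$ for the $L^q$ norm. The letter $C$ stands for absolute constants.

We use two dependence conditions.

(LD1) For each $i$ there is a set $A_i\subset\mathcal J$ such that $X_i$ is independent of $X_{A_i^c}$.

(LD) For each $i$ there are subsets $A_i\subset B_i$ and $N_i$ of $\mathcal J$ such that

- (i) $X_i$ is independent of $X_{A_i^c}$;
- (ii) $X_{A_i}$ is independent of $X_{B_i^c}$;
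- (iii) $X_{B_i}$ is independent of $\{X_{A_j},j\notin N_i\}$;
- (iv) $|N_i|\le\kappa$ and $|\{j:i\in B_j\}|\le\kappa$.

Indices with $X_i=0$ a.s. can be deleted, and a centered variable that is independent of itself vanishes. We therefore assume that $i\in A_i$ and, under (LD), that

$$A_j\cap B_i=\varnothing\quad\text{for }j\notin N_i.\tag{2.1}$$

In particular $B_i\subset N_i$, so $1\le|B_i|\le\kappa$. Put

$$Y_i=\sum_{j\in A_i}X_j,\qquad \hat K_i(t)=X_i\{I(-Y_i\le t<0)-I(0\le t\le-Y_i)\},\qquad \hat K=\sum_i\hat K_i.$$

Note that $\sum_iEX_iY_i=EW^2=1$.

2.1. *Uniform Berry–Esseen bounds.* The first result is Theorem 2.1 of CS.

THEOREM 2.1. *If* (LD1) *holds, then*

$$\sup_z|F(z)-\Phi(z)|\le r_1+4r_2+8r_3+r_4+4.5r_5+1.5r_6,\tag{2.2}$$

*where*

$$\begin{aligned}
r_1&=E\Big|\sum_i(X_iY_i-EX_iY_i)\Big|,& r_2&=\sum_iE|X_iY_i|I(|Y_i|>1),\\
r_3&=\sum_iE|X_i|(Y_i^2\wedge1),& r_4&=\sum_iE|WX_i|(Y_i^2\wedge1),\\
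r_5&=\int_{|t|\le1}\operatorname{Var}\hat K(t)\,dt,& r_6^2&=\int_{|t|\le1}|t|\operatorname{Var}\hat K(t)\,dt.
\end{aligned}$$

Whenever (LD) is assumed, we fix $2<p\le3$, suppose that $\gamma$ below is finite, and write

$$\gamma=\sum_iE|X_i|^p,\qquad \delta=\kappa^{p-1}\gamma.$$

THEOREM 2.2. *If* (LD) *holds, then*

$$\sup_z|F(z)-\Phi(z)|\le20\,\kappa^{p-1}\sum_iE|X_i|^p.$$

Theorem 2.4 of CS is this bound with 75 in place of 20, under their condition (LD3). That condition asks for sets $A_i\subset B_i\subset C_i$ satisfying (i) and (ii), with $X_{B_i}$ independent of $X_{C_i^c}$. Their $\kappa$ bounds the sizes of $N(C_i)=\{j:B_j\cap C_i\ne\varnothing\}$ and $\{j:i\in C_j\}$. Since $A_j\subset C_i^c$ for $j\notin N(C_i)$, condition (LD) holds with $N_i=N(C_i)$ and the same $\kappa$.

2.2. *Nonuniform Berry–Esseen bound.* No stronger dependence condition is required here.

THEOREM 2.3. *If* (LD) *holds, then for all real $z$,*

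$$|F(z)-\Phi(z)|\le C\kappa^p(1+|z|)^{-p}\sum_iE|X_i|^p.$$

Theorem 2.5 of CS is this bound under their condition (LD4\*). That condition asks for sets $A_i\subset B_i\subset B_i^*\subset C_i^*\subset D_i^*$ satisfying (i), (ii) and three more independence relations. One of these says that $\{X_{A_l},l\in B_i^*\}$ is independent of $\{X_{A_j},j\notin C_i^*\}$. Since $l\in A_l$ and $B_i\subset B_i^*$, it gives (iii) with $N_i=C_i^*$. Their $\kappa$ bounds $|D_i^*|$ and $|\{j:i\in D_j^*\}|$, so (iv) holds too.

REMARK 2.1. Theorem 2.3 of CS, the intermediate estimate through which they reach their Theorem 2.4, is bypassed and is not reproved here. Their Theorem 2.2 is deduced from (2.2) by moment estimates that we do not repeat.

2.3. *$m$-dependent random fields.* Let $\mathcal J\subset\mathbb Z^d$, and suppose that subfamilies at sup-norm distance greater than $m$ are independent. Then (LD) holds with $\kappa=(8m+1)^d$: take for $A_i$, $B_i$ and $N_i$ the points of $\mathcal J$ within distance $m$, $2m$ and $4m$ of $i$. Also, the sums over disjoint cubes of side $m+1$ form a 1-dependent field whose $p$th absolute moments add up to at most $(m+1)^{(p-1)d}\gamma$. Applying Theorem 2.2 to the original field and Theorem 2.3 to the blocked one gives

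$$\sup_z|F(z)-\Phi(z)|\le20(8m+1)^{(p-1)d}\gamma,\qquad |F(z)-\Phi(z)|\le \frac{C\,9^{pd}(m+1)^{(p-1)d}\gamma}{(1+|z|)^p}.$$

These bounds contain Theorem 2.6 of CS.

**3. Concentration inequalities.** Let $\eta$ have density $e^{-|x|}/2$ and be independent of all other variables. For $\alpha>0$, let $k(y)=e^{-|y|/\alpha}/(2\alpha)$ and $\Lambda$ be the density and distribution function of $\alpha\eta$. Then

$$|k'|=k/\alpha\ \text{ a.e.},\qquad \int_{-\infty}^yk(s)^2\,ds=\frac{\Lambda(2y)}{4\alpha},\qquad |I(y\ge0)-\Lambda(y)|=\alpha k(y).\tag{3.1}$$

For any random variable $U$, the sum $U+\alpha\eta$ has density $\rho(x)=Ek(U-x)$. A bound on $\rho$ is a concentration inequality, since $P(x\le U\le x+\alpha)\le2e\alpha\rho(x)$.

PROPOSITION 3.1. *Let $U$ and $T$ be random variables with $ET^2<\infty$, and let $\hat H$ be a random function with $E\int|\hat H|<\infty$. Suppose that*

$$ETf(U)=E\int f'(U+t)\hat H(t)\,dt\tag{3.2}$$

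*for every bounded $f$ with a bounded continuous derivative. Put $H=E\hat H$ and*

$$a=\int_{|t|\le1}H(t)\,dt,\quad b=E\int_{|t|>1}|\hat H(t)|\,dt,\quad c=\int_{|t|\le1}|tH(t)|\,dt,\quad v=\int_{|t|\le1}\operatorname{Var}\hat H(t)\,dt.$$

*If $a>0$, then $\rho(x)=Ek(U-x)$ satisfies*

$$\Big(a-\frac c\alpha\Big)\sup_x\rho(x)\le\frac{E|T|}2+\frac b{2\alpha}+\sqrt{\frac v{4\alpha}}.\tag{3.3}$$

*If also $b=0$, $\alpha\le1$ and $Ee^{2U}<\infty$, then*

$$\Big(a-\frac{ec}\alpha\Big)\sup_xe^x\rho(x)\le\Big(\|T\|_2+e\sqrt{\frac v{4\alpha}}\Big)\|e^U\|_2.\tag{3.4}$$

PROOF. Taking $f(w)=\Lambda(w-x)$ in (3.2) gives

$$\begin{aligned}
ET\Lambda(U-x)={}&a\rho(x)+\int_{|t|\le1}\{\rho(x-t)-\rho(x)\}H(t)\,dt\\
&+E\int_{|t|\le1}k(U+t-x)\{\hat H(t)-H(t)\}\,dt+E\int_{|t|>1}k(U+t-x)\hat H(t)\,dt.
\end{aligned}$$

In the first integral use $|\rho'|\le\rho/\alpha$, which follows from (3.1). In the second use the Cauchy–Schwarz inequality and (3.1). In the third use $k\le1/(2\alpha)$. The result is

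$$a\rho(x)\le\frac c\alpha\sup_{|s|\le1}\rho(x+s)+ET\Lambda(U-x)+\frac b{2\alpha}+\Big\{\frac v{4\alpha}E\Lambda\big(2(U-x+1)\big)\Big\}^{1/2}.\tag{3.5}$$

The choice $f=1$ shows that $ET=0$, so $ET\Lambda(U-x)\le E|T|/2$. Since $\rho$ is bounded, taking the supremum in (3.5) proves (3.3).

If $\alpha\le1$, then $\Lambda(y)\le e^y$ and $k(y)\le e^y/(2\alpha)$. The second inequality shows that $\sup_xe^x\rho(x)$ is finite. Insert the first into (3.5), multiply by $e^x$ and take the supremum to obtain (3.4). □

The kernels $\hat K_j$ supply identities of the form (3.2), because

$$\int f'(W+t)\hat K_j(t)\,dt=X_j\{f(W)-f(W-Y_j)\}\tag{3.6}$$

and $EX_jf(W-Y_j)=0$. Direct integration gives

$$\begin{aligned}
\int\hat K_j\,dt&=X_jY_j,&\int_{|t|>1}|\hat K_j|\,dt&=|X_j|(|Y_j|-1)_+,\\
\int_{|t|\le1}|t\hat K_j|\,dt&=\tfrac12|X_j|(Y_j^2\wedge1),&\int_{|t|\le1}\hat K_j^2\,dt&=X_j^2(|Y_j|\wedge1).
\end{aligned}\tag{3.7}$$

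For the rest of this section assume (LD), and put

$$S_i=\sum_{j\in B_i}|X_j|,\qquad T_i=\sum_{j\notin N_i}X_j.$$

By convexity and (iv),

$$ES_i^p\le\delta,\qquad E|W-T_i|^p\le\delta,\qquad\sum_iES_i^p\le\kappa^p\gamma.\tag{3.8}$$

Hölder's inequality then yields

$$\sum_i\|X_i\|_p^{p-q}\|S_i\|_p^q\le\kappa^q\gamma\qquad(0\le q\le p).\tag{3.9}$$

Let $P_i$ and $E_i$ refer to a regular conditional distribution given $X_{B_i}$. Statements about them hold for almost every value of $X_{B_i}$. The conditional density of $W+\alpha\eta$ is $\rho_i(x)=E_ik(W-x)$.

PROPOSITION 3.2. *If $\delta\le1/20$ and $\alpha=4\delta$, then $\rho_i(x)\le5/2$ for all $i$ and $x$.*

PROOF. Fix $i$ and let $\hat H=\sum_{j\notin N_i}\hat K_j$. For $j\notin N_i$, (i) and (2.1) show that $X_j$ is independent of the pair $(X_{B_i},W-Y_j)$. Thus under $P_i$ it is still centered and independent of $W-Y_j$. By (3.6), the identity (3.2) holds under $P_i$ with $U=W$ and $T=T_i$. By (iii), $(T_i,\hat H)$ has the same law under $P_i$ as under $P$. Hence $a,b,c,v$ and the moments of $T_i$ can be computed unconditionally.

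Both $(y-1)_+$ and $y^2\wedge1$ are at most $y^{p-1}$ for $y\ge0$. So (3.7) and (3.9) give $b\le\delta$ and $c\le\delta/2$.

By (iii), $\hat K_j$ and $\hat K_l$ are independent unless both $l\in N_j$ and $j\in N_l$. This relation is symmetric, and each $j$ is related to at most $\kappa$ indices. Bounding each remaining covariance by the mean of the two second moments, we get

$$v\le\kappa\sum_j\int_{|t|\le1}E\hat K_j(t)^2\,dt\le\kappa\sum_jEX_j^2|Y_j|^{p-2}\le\delta.$$

Finally, $\|W-T_i\|_2\le\delta^{1/p}\le20^{-1/3}<3/8$ by (3.8). Hence $\|T_i\|_2\le11/8$, and

$$a\ge\sum_{j\notin N_i}EX_jY_j-b=ET_iW-b\ge\frac58-\frac1{20}.$$

In summary,

$$a\ge\frac{23}{40},\qquad\frac b{2\alpha}\le\frac18,\qquad\frac c\alpha\le\frac18,\qquad\sqrt{\frac v{4\alpha}}\le\frac14,\qquad\|T_i\|_2\le\frac{11}8.\tag{3.10}$$

Now (3.3) gives $\frac9{20}\sup_x\rho_i(x)\le\frac{17}{16}$, which suffices. □

The weighted version requires an exponential moment. We derive it from the following expansion.

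LEMMA 3.1. *Let $g$ be continuously differentiable. Assume either that $g'(w)=O(1+|w|^{p-2})$ or that all $X_j$ are bounded. Suppose there is a constant $L$ such that, for every $i$,*

$$|E_i\{g'(W-u_1)-g'(W-u_2)\}|\le L|u_1-u_2|^{p-2}\quad\text{for all }u_1,u_2\in[-S_i,S_i].\tag{3.11}$$

*Then $|E\{g'(W)-Wg(W)\}|\le2L\delta$.*

PROOF. By (i),

$$EWg(W)=\sum_iEX_i\{g(W)-g(W-Y_i)\}=\sum_i\int_0^1EX_iY_i\,g'(W-sY_i)\,ds.$$

Let $Z_i=\sum_{j\in B_i}X_j$. By (ii), $X_iY_i$ is independent of $W-Z_i$. Since $\sum_iEX_iY_i=1$, it follows that

$$\begin{aligned}
E\{g'(W)-Wg(W)\}={}&\sum_iE(X_iY_i)\,E\{g'(W)-g'(W-Z_i)\}\\
&+\sum_i\int_0^1EX_iY_i\{g'(W-Z_i)-g'(W-sY_i)\}\,ds.
\end{aligned}$$

The variables $X_i,Y_i,Z_i$ are functions of $X_{B_i}$, and $|Y_i|$, $|Z_i|$ and $|Z_i-sY_i|$ are at most $S_i$. Condition on $X_{B_i}$ and apply (3.11) and Hölder's inequality. The $i$th term of each sum is then at most $L\|X_i\|_p\|S_i\|_p^{p-1}$ in absolute value, and (3.9) completes the proof. □

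LEMMA 3.2. *We have $E|W|^p\le2+4\delta$. If $\delta\le1$ and $\kappa|X_j|\le1$ for all $j$, then $Ee^{2W}\le C$ and $E_ie^{2W}\le C$ for all $i$.*

PROOF. For $g(w)=w|w|^{p-2}$ we have $g'(w)=(p-1)|w|^{p-2}$, so (3.11) holds with $L=2$. Since $E|W|^{p-2}\le1$, Lemma 3.1 gives the first claim.

For the second, let $\psi(t)=Ee^{tW}$ for $0\le t\le2$. Now $S_i\le1$ and $|W-T_i|\le1$. As $T_i$ is independent of $X_{B_i}$,

$$E_ie^{tW}\le e^tEe^{tT_i}\le e^{2t}\psi(t).\tag{3.12}$$

By the mean value theorem and (3.12), $g(w)=e^{tw}$ satisfies (3.11) with $L=C\psi(t)$. Lemma 3.1 gives $\psi'(t)\le(t+C\delta)\psi(t)$. Hence $\psi(2)\le C$, and (3.12) gives the conditional bound. □

PROPOSITION 3.3. *If $\delta\le1/20$, $\alpha=4\delta$ and $\kappa|X_j|\le1$ for all $j$, then $\rho_i(x)\le Ce^{-x}$ for all $i$ and $x$.*

PROOF. In the proof of Proposition 3.2 we now have $b=0$, because $|Y_j|\le1$. Moreover $a-ec/\alpha\ge1/5$ by (3.10). Apply (3.4) under $P_i$, using (3.10) and Lemma 3.2. □

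**4. Proofs of Theorems 2.1 and 2.2.** Fix $z$ and let

$$f(w)=\frac{\Phi(w\wedge z)\{1-\Phi(w\vee z)\}}{\varphi(w)}.$$

This function is absolutely continuous and solves $f'(w)-wf(w)=I(w\le z)-\Phi(z)$ for $w\ne z$. We use the equation to define $f'(z)$. It is classical that $0<f\le\sqrt{2\pi}/4<2/3$ and that $wf(w)$ is increasing [Stein (1986); Chen, Goldstein and Shao (2011), Lemma 2.3].

By Mills' ratio, $wf(w)$ tends to $\Phi(z)-1$ at $-\infty$ and to $\Phi(z)$ at $+\infty$. Therefore $G(w)=wf(w)+1-\Phi(z)$ is a distribution function, and

$$f'(w)=G(w)-I(w>z).\tag{4.1}$$

In particular, $f'$ and all its increments are at most 1 in absolute value.

Let $V=W+\alpha\eta$, let $\rho$ be its density, and put $g(w)=Ef(w+\alpha\eta)$. Then $g$ is bounded, with bounded continuous derivative $g'(w)=Ef'(w+\alpha\eta)$. The last identity in (3.1) gives $|F(z)-P(V\le z)|\le\alpha\rho(z)$. Evaluating the Stein equation at $V$, we obtain

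$$|F(z)-\Phi(z)|\le\alpha\rho(z)+\alpha|E\eta f(V)|+|E\{g'(W)-Wg(W)\}|.\tag{4.2}$$

Since $E\eta=0$ and $E|\eta|=1$,

$$|E\eta f(V)|=|E\eta\{f(V)-\tfrac13\}|\le\tfrac13.\tag{4.3}$$

All three theorems are proved from (4.2). The next proof is not used later.

PROOF OF THEOREM 2.1. We may assume that the right side of (2.2) is less than 1. Then $r_2\le1/4$ and $\alpha:=2r_2+4r_3+3r_5\le1$. Also $\alpha>0$, since $\sum_iEX_iY_i=1$ forces $r_3>0$.

Apply Proposition 3.1 with $U=T=W$ and $\hat H=\hat K$. By (3.7), $a\ge3/4$, $b\le r_2$, $c\le r_3/2$ and $v=r_5$. With $M=\sup_x\rho(x)$, (3.3) and the inequality $\sqrt y\le\frac1{12}+3y$ give

$$\Big(\frac34-\frac{r_3}{2\alpha}\Big)M\le\frac7{12}+\frac{2r_2+3r_5}{4\alpha}=\frac56-\frac{r_3}\alpha.$$

Hence $M\le10/9$. Next, by (3.6),

$$E\{g'(W)-Wg(W)\}=Ef'(V)\Big(1-\sum_iX_iY_i\Big)+E\int\{f'(V)-f'(V+t)\}\hat K(t)\,dt.$$

The first term is at most $r_1$ in absolute value, and the range $|t|>1$ of the integral contributes at most $r_2$. On $|t|\le1$ we treat the two terms of (4.1) separately.

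Since $|G'(w)|=|f(w)+wf'(w)|\le1+|w|$, we have $|G(V+t)-G(V)|\le(|W|+|\eta|+2)|t|$. By (3.7), this part contributes at most $(r_4+3r_3)/2$.

The indicator $D_t=|I(V+t>z)-I(V>z)|$ has mean at most $M|t|$. Splitting $\hat K$ into its mean and its fluctuation gives

$$E\int_{|t|\le1}D_t|\hat K(t)|\,dt\le\frac{Mr_3}2+\int_{|t|\le1}\{M|t|\operatorname{Var}\hat K(t)\}^{1/2}dt\le\frac59r_3+\sqrt{2M}\,r_6.$$

As $\sqrt{2M}<1.5$, (4.2) and (4.3) yield

$$|F(z)-\Phi(z)|\le\tfrac{13}9\alpha+r_1+r_2+\tfrac{37}{18}r_3+\tfrac12r_4+1.5r_6.$$

Substituting the value of $\alpha$ proves (2.2). □

PROOF OF THEOREM 2.2. We may assume that $\delta\le1/20$. Take $\alpha=4\delta$. For $u_1<u_2$, (4.1) and Fubini's theorem give

$$E_i\{g'(W-u_1)-g'(W-u_2)\}=\int_{u_1}^{u_2}\Big\{\int\rho_i(x+s)\,dG(x)-\rho_i(z+s)\Big\}\,ds.\tag{4.4}$$

By Proposition 3.2, both terms in the braces on the right lie in $[0,5/2]$. The left side is at most 1 in absolute value. Hence (3.11) holds with $L=5/2$. Also $\rho(z)=E\rho_i(z)\le5/2$. By (4.2), (4.3) and Lemma 3.1,

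$$|F(z)-\Phi(z)|\le4\delta\big(\tfrac52+\tfrac13\big)+5\delta\le20\delta.\qquad\square$$

**5. Proof of Theorem 2.3.** For bounded summands, the argument just given yields exponential decay.

LEMMA 5.1. *Assume* (LD), *$\delta\le1/20$ and $\kappa|X_j|\le1$ for all $j$. Then $|F(z)-\Phi(z)|\le C\delta e^{-z}$ for all real $z$.*

PROOF. By Theorem 2.2 we may assume that $z\ge1$. Take $\alpha=4\delta\le1/5$. From $1-\Phi(z)\le\varphi(z)/z$ we get

$$f(z-1)\le e^{1/2-z}/z,\qquad G(z-1)=(z-1)f(z-1)+1-\Phi(z)\le Ce^{-z}.$$

We bound the three terms of (4.2) in turn.

First, $\rho(z)\le Ce^{-z}$ by Proposition 3.3.

Second, $f$ is less than 1 and, by (4.1), increases on $(-\infty,z]$. Hence $f(w)\le f(z-1)+e^{w-z+1}$ for all $w$. By Lemma 3.2,

$$E|\eta|f(V)\le Ce^{-z}\big(1+Ee^W\,E|\eta|e^{\alpha\eta}\big)\le Ce^{-z}.$$

Third, for $|s|\le1$, Propositions 3.2 and 3.3 give $\rho_i(z+s)\le Ce^{-z}$ and

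$$\int\rho_i(x+s)\,dG(x)\le\tfrac52G(z-1)+\sup_{x>z-1}\rho_i(x+s)\le Ce^{-z}.$$

Since $S_i\le1$, (4.4) shows that (3.11) holds with $L=Ce^{-z}$. By Lemma 3.1, the last term of (4.2) is at most $C\delta e^{-z}$. □

PROOF OF THEOREM 2.3. Note that $\delta\le\kappa^p\gamma$. Theorem 2.2 covers $|z|\le1$. The case $z<-1$ follows from the case $z>1$ for $-W$ and the right continuity of $F$. So let $z>1$.

If $\delta>1/1280$, then Markov's inequality and Lemma 3.2 give

$$|F(z)-\Phi(z)|\le P(W>z)+1-\Phi(z)\le C(1+\delta)z^{-p}\le C\delta z^{-p}.$$

Assume therefore that $\delta\le1/1280$. Put

$$\tau=\frac1{4\kappa},\qquad X_i'=X_iI(|X_i|\le\tau),\qquad X_i''=X_i-X_i',$$

and form $W'$ and $Y_i'$ from the $X_j'$. Let $\mu=EW'$ and $\sigma^2=\operatorname{Var}W'$. Then

$$|\mu|\le\sum_iE|X_i''|\le\tau^{1-p}\gamma\le16\delta.$$

By (i),

$$1-\sigma^2=\operatorname{Cov}(W-W',W+W')=\sum_iEX_i''(Y_i+Y_i'-EY_i').$$

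Here $|Y_i'-EY_i'|\le1/2$ and $|X_i''|\le\tau^{2-p}|X_i|^{p-1}$. So (3.9) with $q=1$ gives

$$|1-\sigma^2|\le\tau^{2-p}\kappa\gamma+8\delta\le12\delta.$$

In particular $\sigma\ge1/2$. The variables $\xi_i=(X_i'-EX_i')/\sigma$ satisfy (LD) with the same sets. Their sum has variance one, $\kappa|\xi_i|\le1$, and $\kappa^{p-1}\sum_iE|\xi_i|^p\le64\delta\le1/20$. Apply Lemma 5.1 to them at the point $y=(z-\mu)/\sigma$. Since $y\ge z/2$ and $|y-z|\le C\delta z$,

$$|P(W'\le z)-\Phi(z)|\le C\delta e^{-z/2}+C\delta z\varphi(z/2)\le C\delta z^{-p}.\tag{5.1}$$

It remains to remove the truncation. If exactly one of $W$ and $W'$ exceeds $z$, then $|X_i|>\tau$ for some $i$. Therefore

$$|F(z)-P(W'\le z)|\le z^{-p}\sum_iE(|W|^p+|W'|^p)I(|X_i|>\tau).\tag{5.2}$$

Lemma 3.2, applied to the $X_i$ and to the $\xi_i$, gives $\|W\|_p+\|W'\|_p\le C$. Also $|Y_i|,|Y_i'|\le S_i$, and $\|S_i\|_p\le1$ by (3.8). Thus $W-Y_i$ and $W'-Y_i'$ have $L^p$ norms at most $C$, and both are independent of $X_i$. It follows that

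$$E(|W|^p+|W'|^p)I(|X_i|>\tau)\le CP(|X_i|>\tau)+CES_i^p\le C\kappa^pE|X_i|^p+CES_i^p.$$

By (3.8), the right side of (5.2) is at most $C\kappa^p\gamma z^{-p}$. Together with (5.1), this proves the theorem. □
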